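# Exactly when conjunctive queries over Horn temporal DL-Lite are rewritable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artale, Kontchakov, Wolter and Zakharyaschev proved that two-sorted conjunctive queries (CQs) over TQL ontologies can be rewritten into unions of CQs (UCQs). We replace this sufficient condition by exact, decidable ones, for Horn DL-Lite with all LTL operators on concepts and roles. A query is UCQ-rewritable if and only if its answers survive the stretching of time. For each of four target languages, all CQs over an ontology are rewritable if and only if finitely many one-atom queries are. All positive two-sorted queries have data complexity in NC¹. As applications, we prove the conjecture of Artale et al. on acyclic next-time operators, and show that a later FO(<)-rewritability theorem for instance queries fails for CQs.

## 1. Previous results

TQL allows conjunction and the diamonds $\Diamond_P,\Diamond_F$ on the left of DL-Lite concept and role inclusions. The main theorem of [1] says that every two-sorted CQ has a computable UCQ rewriting under every TQL ontology. That paper conjectures that rewritability survives if next-time operators are allowed in axioms that lie on no cycle.

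Later work enlarged the ontology language but changed the queries. The strongest results I know of are in [3]. They concern *positive instance queries*, which are tree-shaped and built from concept names by $\sqcap$, $\sqcup$, $\exists R.C$ and LTL operators. These queries are:

* FO(<)-rewritable under what we call *Prior–Horn* ontologies [3, Theorem B]. Their left-hand sides use $\sqcap,\Diamond,\Box$ in concept inclusions and $\sqcap,\Diamond$ in role inclusions.
* FO(<,≡)-rewritable under core ontologies with next-time operators [3, Theorem C].
* Rewritable into FO(RPR), first-order logic with relational primitive recursion, under all Horn ontologies [3, Theorem D]. Hence they are in NC¹.

These results do not cover the CQs of [1], which can compare time points attached to unrelated anonymous objects. General first-order queries are treated in [3] only under an epistemic semantics.

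For propositional LTL, uniform rewritability results are in [2], and decidability of first-order rewritability is in [4]. Data complexity is also decidable for connected linear monadic datalog with next-time operators [5]. Neither setting has existential axioms or role inclusions.

## 2. Setting and new results

### Ontologies

A *role* is a role name $P$ or its inverse $P^-$. A *basic concept* is a concept name or $\exists R$, for a role $R$. *Concept terms* and *role terms* are built from basic concepts and roles, respectively, using

$$\sqcap,\quad \sqcup,\quad \bigcirc_F,\ \bigcirc_P,\quad \Diamond_F,\ \Diamond_P,\quad \Box_F,\ \Box_P,\quad \text{until},\quad \text{since}.$$

An *ontology* $\mathcal O$ is a finite set of inclusions, each with a term on the left and a basic concept, a role or $\bot$ on the right. As in [1], there is no $\top$, time is $\mathbb Z$, the operators are strict, the object domain is constant, and inclusions hold at all times. We do not assume unique names; by Lemma 6 this makes no difference.

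Boxes and next-time operators on the right can be moved to the left. For example, $C\sqsubseteq\Box_F C'$ is equivalent to $\Diamond_PC\sqsubseteq C'$. So this language includes TQL and the languages of [3] listed above.

### Data and queries

An *ABox* $\mathcal D$ is a finite set of facts $A(a,n)$ and $P(a,b,n)$. It comes with a finite nonempty set of individuals and a finite nonempty interval $W\subseteq\mathbb Z$, its *window*, which contain the individuals and timestamps of its facts. We read $P^-(a,b,n)$ as $P(b,a,n)$.

Let $[\mathcal D]$ be the corresponding two-sorted structure with time sort $W$, and let $\mathcal D^{\mathbb Z}$ be the one with time sort $\mathbb Z$. Data complexity is measured in the size of $[\mathcal D]$. In [1], $W$ is the convex hull of the timestamps. This convention is equivalent, since an ABox can be padded with facts over an unused name.

A *positive query* is built from the atoms

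$$A(x,t),\quad P(x,y,t),\quad x=y,\quad t=t',\quad t<t',\quad \mathrm{suc}(t,t')$$

using $\wedge,\vee,\exists x,\exists t$ and $\forall t$. Here $\mathrm{suc}(t,t')$ means $t'=t+1$. The query is *existential* if it has no $\forall$. It is a *CQ* if it has no $\forall$, $\vee$ or suc. Positive queries include both the CQs of [1] and the positive instance queries of [3]. Constants occurring in the data are treated as values of free variables.

We write $\mathcal O,\mathcal D\models q(\bar a,\bar n)$ if $q(\bar a,\bar n)$ holds in all models of $\mathcal O$ and $\mathcal D$. This does not depend on the window, on isolated individuals, or on facts over names outside $\mathcal O$ and $q$.

### Rewritings

Throughout, $\mathcal L$ is one of

$$\mathrm{UCQ}(<),\qquad \mathrm{UCQ}(<,\mathrm{suc}),\qquad \mathrm{FO}(<),\qquad \mathrm{FO}(<,\equiv).$$

All four have equality. The last has the predicates $t-t'\equiv r \pmod p$. We identify UCQs with positive existential formulas.

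An *$\mathcal L$-rewriting* of $q$ under $\mathcal O$ is an $\mathcal L$-formula $\varphi$ such that, for all $\mathcal D$, all individuals $\bar a$ and all $\bar n$ in $W$,

$$\mathcal O,\mathcal D\models q(\bar a,\bar n)\iff[\mathcal D]\models\varphi(\bar a,\bar n).$$

Inconsistent ABoxes are included.

Call $q$ *stretchable* under $\mathcal O$ if, for all $\mathcal D$, $\bar a$, $\bar n$ and every strictly increasing $f:\mathbb Z\to\mathbb Z$,

$$\mathcal O,\mathcal D\models q(\bar a,\bar n)\ \Longrightarrow\ \mathcal O,f(\mathcal D)\models q(\bar a,f(\bar n)).$$

The *tests* of $\mathcal O$ are the following queries, where $B$ and $R$ range over the basic concepts and roles built from the names of $\mathcal O$:

$$B(x,t),\qquad R(x,y,t),\qquad E_R(t):=\exists x\exists y\,R(x,y,t),\qquad \bot .$$

Here $(\exists R)(x,t)$ means $\exists y\,R(x,y,t)$. The false query $\bot$ is entailed exactly by the inconsistent ABoxes.

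### Results

**Theorem 1 (individual queries).** Let $\mathcal O$ be any ontology and $q$ an existential query.

(a) $q$ is UCQ(<)-rewritable under $\mathcal O$ if and only if it is stretchable.

(b) UCQ(<)-rewritability and UCQ(<,suc)-rewritability of $q$ under $\mathcal O$ are decidable. A rewriting is computable whenever one exists.

The theorem of [1] is a special case. Suppose $\mathcal O$ uses only $\sqcap,\sqcup,\Diamond$, and let $\mathcal I$ be a model of $\mathcal O$ and $f(\mathcal D)$. Put $\mathcal J(n)=\mathcal I(f(n))$. A term true at $n$ in $\mathcal J$ is true at $f(n)$ in $\mathcal I$, so $\mathcal J$ is a model of $\mathcal O$ and $\mathcal D$. Also, $f$ sends matches of a CQ in $\mathcal J$ to matches in $\mathcal I$. Hence every CQ is stretchable.

**Theorem 2 (ontologies).** For every $\mathcal O$ and $\mathcal L$, the following are equivalent.

1. Every CQ is $\mathcal L$-rewritable under $\mathcal O$.
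2. Every positive query that is an $\mathcal L$-formula is $\mathcal L$-rewritable under $\mathcal O$. For the two FO languages, this means every positive query.
3. The tests of $\mathcal O$ are $\mathcal L$-rewritable.

These conditions are decidable. When they hold, the rewritings are computable, and we call $\mathcal O$ *$\mathcal L$-rewritable*.

**Theorem 3 (data complexity).** Under every ontology, every positive query is FO(RPR)-rewritable and is in NC¹. Given $\mathcal O$, one can compute a true statement from this list:

(i) $\mathcal O$ is FO(<,≡)-rewritable, so all positive queries are in AC⁰.

(ii) All positive queries are in ACC⁰, and some CQ is not in AC⁰.

(iii) Some CQ is NC¹-hard under constant-depth reductions.

The last theorem concerns syntactic classes. The *dependency graph* of $\mathcal O$ has an edge from each concept or role name on the left of an inclusion to the name on its right. Call $\mathcal O$ *next-acyclic* if it uses only $\sqcap,\sqcup,\Diamond,\bigcirc$, and no name in the scope of $\bigcirc$ in an inclusion is reachable from the name on the right of that inclusion.

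A *ray term* is a $\sqcap,\sqcup$-combination of terms of the form $\Diamond C$ or $\Box C$, each possibly prefixed by next-time operators. Here $C$ is arbitrary. Call $\mathcal O$ *quasi-core* if, in every inclusion whose right side is not $\bot$, the left side is either

* a ray term, or
* a basic concept or role prefixed by zero or more next-time operators.

This class contains the core ontologies. It also allows convexity axioms $\Diamond_PR\sqcap\Diamond_FR\sqsubseteq R$ together with recursive next-time axioms.

**Theorem 4 (syntactic classes).**

(a) Next-acyclic ontologies are UCQ(<,suc)-rewritable. This proves the conjecture of [1].

(b) Quasi-core ontologies are FO(<,≡)-rewritable.

(c) Prior–Horn ontologies are FO(<,≡)-rewritable. However, some one-atom CQ is not FO(<)-rewritable under a Prior–Horn ontology with a single axiom.

Successor is necessary in (a), because $B(x,t)$ is not stretchable under $\bigcirc_PA\sqsubseteq B$.

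The proofs rest on two reductions: from positive queries to tests (Lemma 7), and from arbitrary ABoxes to words over a fixed alphabet (Lemma 10). The canonical model follows [1, 3]. The use of regular languages follows [4], and classifying whole ontologies follows Lutz and Wolter [6].

## 3. Preliminaries

We use the following standard facts. Words are finite and nonempty.

**(F1)** [8] Let $\theta$ be a monadic second-order (MSO) sentence about $(\mathbb Z,<)$ with unary predicates. Write a word on an interval, which is available as a predicate, and leave all predicates empty outside it. The words that then satisfy $\theta$ form an effectively regular language. Also, a binary relation that is MSO-definable in $(\mathbb Z,<)$ has the form $n'-n\in U$, with $U$ ultimately periodic in both directions. It is therefore effectively FO(<,≡)-definable.

**(F2)** It is decidable whether a regular language over an alphabet $\Gamma$ is

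* FO(<)-definable [9];
* FO(<,≡)-definable, which is equivalent to being in AC⁰ [10];
* a finite union of languages $u_0\Gamma^*u_1\cdots\Gamma^*u_k$, where the $u_i$ are possibly empty words [11].

**(F3)** [9, 12] Every regular language is in NC¹. It is in ACC⁰ if its syntactic monoid is solvable, and is NC¹-hard under constant-depth reductions otherwise.

### Finite and infinite time

Define a *$\mathbb Z$-rewriting* like a rewriting, but with $\mathcal D^{\mathbb Z}$ in place of $[\mathcal D]$ and with $\bar n$ ranging over $\mathbb Z$.

**Lemma 5.** (a) From an $\mathcal L$-formula $\varphi$ one can compute an $\mathcal L$-formula $\varphi'$ with the following property. For every finite two-sorted structure $\mathfrak A$ whose time sort is an interval $W$, and all $\bar n$ in $W$,
$$\mathfrak A^{\mathbb Z}\models\varphi(\bar a,\bar n)\iff\mathfrak A\models\varphi'(\bar a,\bar n).$$

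(b) Rewritings and $\mathbb Z$-rewritings in $\mathcal L$ can be computed from each other.

*Proof.* (a) For the UCQ languages, split each disjunct according to the total preorder of its time variables. Keep one variable from each class, a free one if possible, and retain the equalities between free variables. Discard a disjunct if an atom contradicts the preorder, or if a suc-atom joins non-consecutive classes.

Call a time variable *anchored* if it is free or occurs in a data atom. Delete the variables before the first anchored one and after the last, together with their atoms. If none is anchored, delete all time variables. Over $\mathbb Z$, the deleted variables can be restored at consecutive positions. The remaining ones necessarily take values in $W$.

For the FO languages, $\mathfrak A^{\mathbb Z}$ is first-order definable in the disjoint union of $\mathfrak A$ and two copies of $(\mathbb N,<,\equiv)$, with the three parts named. Indeed, the order between parts is fixed, and a congruence across parts is a Boolean combination of congruences to their endpoints. By the Feferman–Vaught theorem [13], $\varphi$ is effectively equivalent to a Boolean combination of formulas about $\mathfrak A$ and sentences about $\mathbb N$. The latter are decidable. No congruences are introduced if $\varphi$ has none.

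(b) One direction is (a). For the other, let $\varphi$ be a rewriting. If it is a UCQ, it holds in $\mathcal D^{\mathbb Z}$ iff it holds in some enlarged finite window. So it is already a $\mathbb Z$-rewriting.

In the FO case, first replace the atoms over names outside $\mathcal O$ and $q$ by false. Then take the formula saying: there is a nonempty interval containing the free time variables and the timestamps of all facts over names in $\mathcal O$ and $q$, and $\varphi$ relativised to this interval holds. ∎

### The canonical model

Fix a finite signature $\Sigma$ containing the names of $\mathcal O$ and of the query, and ignore facts outside $\Sigma$. Close the role inclusions under inverting all their roles. This does not change the models.

A *role trace* is a set of pairs $(R,n)$, and a *concept trace* is a set of pairs $(B,n)$. In both we allow $\bot$ as an ordinary symbol. Terms are evaluated on traces in the obvious way. They are monotone, and they are false on the empty trace. For a role trace $X$, put $\exists X=\{(\exists R,n):(R,n)\in X\}$, where $\exists\bot=\bot$.

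Let $\rho(X)$ be the least superset of $X$ closed under the role inclusions. Let $\gamma(Y)$ be the least superset of $Y$ closed under the concept inclusions and the rule

$$\text{if }(\exists R,n)\text{ is present, add }\exists\rho(\{(R,n)\}).\tag{$*$}$$

Both exist by monotonicity. Both are MSO-definable, as intersections of all closed supersets.

Put $\mathcal D_{ab}=\{(R,n):R(a,b,n)\in\mathcal D\}$ and $\mathcal D_a=\{(A,n):A(a,n)\in\mathcal D\}$. The canonical structure $\mathcal C$ contains the individuals, with traces

$$\mathrm{tr}(a,b)=\rho(\mathcal D_{ab}),\qquad \mathrm{tr}(a)=\gamma\Big(\mathcal D_a\cup\bigcup_b\exists\,\mathrm{tr}(a,b)\Big).$$

Whenever $(\exists R,n)\in\mathrm{tr}(u)$, the element $u$ receives a new *anonymous* child $v$ with *label* $(R,n)$, and

$$\mathrm{tr}(u,v)=\rho(\{(R,n)\}),\qquad \mathrm{tr}(v,u)=\rho(\{(R^-,n)\}),\qquad \mathrm{tr}(v)=\gamma(\{(\exists R^-,n)\}).$$

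All other role traces are empty. Concept and role names are interpreted according to the traces. The *root* of an element is the individual from which it descends. The subtree of an anonymous element depends only on its label.

**Lemma 6.** $\mathcal D$ is consistent with $\mathcal O$ iff no concept trace of $\mathcal C$ contains $\bot$. In that case $\mathcal C$ is a model, and a positive query is entailed iff it holds in $\mathcal C$.

*Proof.* By the definition of $\mathrm{tr}(a)$ and by $(*)$, we have $\exists\,\mathrm{tr}(u,v)\subseteq\mathrm{tr}(u)$ for all $u,v$. Together with the creation of children, this shows that $(\exists R,n)\in\mathrm{tr}(u)$ iff $u$ has an $R$-successor at $n$. It also shows that $\bot$ in a role trace gives $\bot$ in a concept trace. So $\mathcal C$ is a model if $\bot$ is absent.

Conversely, let $\mathcal I$ be a model. Its traces omit $\bot$ and are closed under the inclusions and $(*)$. Map individuals to their interpretations. Map a child of $u$ labelled $(R,n)$ to an $R$-successor at time $n$ of the image of $u$. By minimality, each trace of $\mathcal C$ is contained in the trace of its image. Thus $\bot$ is absent, and the map is a homomorphism that is the identity on time. Such homomorphisms preserve positive queries. ∎

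## 4. From positive queries to tests

Define *offset relations* on $\mathbb Z$ by applying tests to ABoxes with one fact, where $a\ne b$:

$$\Delta_{R,B}(n,n')\iff \mathcal O,\{R(a,b,n)\}\models B(b,n'),$$
$$\Delta_{R,S}(n,n')\iff \mathcal O,\{R(a,b,n)\}\models S(a,b,n').$$

Suppose $\mathcal D$ is consistent and $v$ is a child of $u$ labelled $(R,n)$. Then $\{R(a,b,n)\}$ is consistent too. By Lemma 6, the relations $\Delta_{R,B}(n,\cdot)$ describe $\mathrm{tr}(v)$, and the relations $\Delta_{R,S}(n,\cdot)$ describe $\mathrm{tr}(u,v)$. Note also that $E_R(n)$ is entailed iff some element has label $(R,n)$.

**Lemma 7.** From a positive query $q$ one can compute a formula $q^*$ such that, for consistent $\mathcal D$ and $\bar n$ in $\mathbb Z$,
$$\mathcal O,\mathcal D\models q(\bar a,\bar n)\iff q^*(\bar a,\bar n).$$
The quantifiers of $q^*$ range over the individuals and $\mathbb Z$. Its atoms are entailments of tests over $\Sigma$, offset relations, equalities and the temporal atoms of $q$. It uses only $\wedge,\vee,\exists$, together with $\forall t$ if $q$ does.

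*Proof.* Let $k$ be the nesting depth of object quantifiers in $q$, and let $d=2^k$.

*Step 1: cutting $\mathcal C$ into pieces.* This is a standard locality argument. The *main piece* consists of the elements of depth at most $d$. For each anonymous $w$, the *piece of $w$* consists of $w$ and its descendants at most $d$ levels below it. Let $\mathcal M$ be the disjoint union of all pieces, taken as induced substructures. There is a homomorphism $\mathcal M\to\mathcal C$, so truth of $q(\bar a,\bar n)$ passes from $\mathcal M$ to $\mathcal C$. We prove the converse.

Measure distance in the graph in which children are adjacent to their parents and all individuals are mutually adjacent. Let $U$ be a finite set of elements containing all individuals. A *$j$-placement* assigns a piece $K(u)$ to each $u\in U$ so that:

* individuals receive the main piece;
* $K(u)$ contains the ball of radius $2^j$ around $u$;
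* elements of $U$ at distance at most $2^j$ receive the same piece.

*Claim.* Take a $j$-placement with $j\le k$, and a positive formula of object quantifier depth at most $j$. If it holds in $\mathcal C$ of elements of $U$ and some time points, it holds in $\mathcal M$ of their copies in the assigned pieces and the same time points.

We use induction on the formula. Elements in a true atom are at distance at most 1, so they share a piece. The connectives and the time quantifiers are immediate.

For $\exists y$, let $v$ be a witness and put $r=2^{j-1}$. It suffices to extend the placement to a $(j-1)$-placement of $U\cup\{v\}$.

Suppose $v$ is within distance $r$ of some $u\in U$, and put $K(v)=K(u)$. This piece contains the $r$-ball around $v$. Any other $u'\in U$ within $r$ of $v$ is within $2r$ of $u$, so it has the same piece.

Otherwise $v$ has depth greater than $r$, so its ancestor $w$ that is $r$ levels above it is anonymous. Assign $v$ the piece of $w$. It contains the $r$-ball around $v$, because $2r\le d$. This proves the claim.

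Applying the claim with $U$ the set of individuals shows that $\mathcal M$ and $\mathcal C$ agree on $q$. Pieces of elements with the same label are isomorphic. Keeping one piece per label, together with the main piece, gives a homomorphically equivalent structure $\mathcal M_0$.

*Step 2: defining $\mathcal M_0$.* Its elements have codes of two kinds:

$$\big(a;(R_1,n_1),\dots,(R_l,n_l)\big)\quad(0\le l\le d),$$
$$\big(\star;(R_1,n_1),\dots,(R_l,n_l)\big)\quad(1\le l\le d+1).$$

The first kind describes the main piece, and the second the piece with top label $(R_1,n_1)$. The *shape* of a code is its kind and its sequence of roles. There are finitely many shapes.

A code with $l\ge1$ denotes an element iff both of the following hold:

* $(\exists R_1)(a,n_1)$ is entailed (first kind), or $E_{R_1}(n_1)$ is entailed (second kind);
* $\Delta_{R_i,\exists R_{i+1}}(n_i,n_{i+1})$ for all $1\le i<l$.

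Atoms about individuals are given by tests. An anonymous element with last label $(R,n)$ satisfies $A$ at $t$ iff $\Delta_{R,A}(n,t)$. If the code of $v$ extends that of $u$ by $(R,n)$, then $P(u,v,t)$ is $\Delta_{R,P}(n,t)$, and $P(v,u,t)$ is $\Delta_{R,P^-}(n,t)$. No other role atom involving an anonymous element holds. For fixed shapes, equality and extension of codes are either false or conjunctions of equalities.

Now replace each object quantifier of $q$ by a disjunction over shapes, with existential quantifiers for the parameters and the two conditions above. Translate the atoms as described. The result is $q^*$. ∎

**Proof of the equivalences in Theorem 2.** The implication 2 ⇒ 1 is trivial.

For 1 ⇒ 3, all tests except $\bot$ are CQs. To rewrite $\bot$, rewrite $\exists x\exists t\,F(x,t)$ for a fresh name $F$, and replace $F$ by false.

For 3 ⇒ 2, take $\mathbb Z$-rewritings of the tests by Lemma 5. Let $\mathit{Inc}$ be that of $\bot$. A test $\alpha$ over a name outside $\mathcal O$ has the $\mathbb Z$-rewriting $\alpha\vee\mathit{Inc}$.

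The offset relations are also $\mathcal L$-definable over $\mathbb Z$. To see this, evaluate the relevant $\mathbb Z$-rewriting on $\{R(a,b,t)\}$. Expand its object quantifiers over $\{a,b\}$, replace $R(a,b,s)$ by $s=t$, and replace the other data atoms by false.

Substituting these formulas into $q^*\vee\mathit{Inc}$ gives a $\mathbb Z$-rewriting of $q$ in $\mathcal L$. Lemma 5 turns it into a rewriting. All steps are effective, given rewritings of the tests. ∎

## 5. From ABoxes to words

An *$m$-word* is a word indexed by an interval $W$. Its letters are sets of symbols $A(i)$, $P(i,j)$ and $\exists R(i)$, over names in $\Sigma$, where $1\le i,j\le m$. Symbols of the last kind are *leaf symbols*.

An $m$-word $w$ describes an ABox $\mathcal D_w$ with window $W$. Its individuals are the *centres* $1,\dots,m$ and the *leaves* $e_{i,R,n}$, for all $i$, $R$ and $n\in W$. The three kinds of symbol at position $n$ give, respectively, the facts

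$$A(i,n),\qquad P(i,j,n),\qquad R(i,e_{i,R,n},n).$$

Let $q(\bar x,t_1,\dots,t_s)$ be existential, and let $\bar\imath$ be a tuple of centres of the same length as $\bar x$. Allow letters to contain additional marks $\#_1,\dots,\#_s$. Define $K(q,m,\bar\imath)$ to be the set of marked $m$-words $w$ such that

$$\mathcal O,\mathcal D_w\models q(\bar\imath,\bar n)\quad\text{for some }\bar n\text{ in which each }n_j\text{ carries }\#_j .$$

This language is *monotone*: it is closed under adding symbols to letters and adding letters at either end. A language is *$\mathcal L$-definable* if it is defined by an $\mathcal L$-sentence with one unary predicate for each symbol and mark.

**Lemma 8.** $K(q,m,\bar\imath)$ is effectively regular. If $q$ is $\mathcal L$-rewritable, this language is $\mathcal L$-definable.

*Proof.* A quantifier over the individuals of $\mathcal D_w$ can be replaced by finitely many cases: one for each centre, and one for each pair $(i,R)$, with a quantifier over $n\in W$ for the leaf $e_{i,R,n}$. Data atoms and equalities then become false or conjunctions of symbol predicates and equalities. Translating a rewriting in this way, and existentially quantifying over marked positions, proves the second statement.

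For the first statement, all traces of individuals and of pairs of individuals are MSO-definable from $w$, because $\rho$ and $\gamma$ are. A leaf contributes one time parameter. The set of labels in the canonical structure is the least set $\Lambda$ such that:

* $(R,n)\in\Lambda$ whenever $(\exists R,n)$ is in the trace of an individual;
* if $(R,n)\in\Lambda$ and $(\exists S,n')\in\gamma(\{(\exists R^-,n)\})$, then $(S,n')\in\Lambda$.

So $\Lambda$ is MSO-definable. By Lemma 6, so are inconsistency and the entailment of every test. The same applies to ABoxes with one fact, with the timestamp as a parameter, and hence to the offset relations. Lemma 7 now shows that entailment of $q$ is MSO-definable. Apply (F1). ∎

**Lemma 9.** Let $K$ be monotone and regular. Then $K$ is UCQ(<)-definable iff it is closed under inserting empty letters. For each $\mathcal L$, definability of $K$ is decidable, and a definition is computable if one exists.

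*Proof.* UCQ(<)-sentences are preserved under insertion. Conversely, a monotone language closed under inserting empty letters is closed under taking superwords. By Higman's lemma [14], it has finitely many minimal words. For each of them, write a CQ asking for increasing positions whose letters contain the letters of that word. The union of these CQs defines $K$. Closure under insertion is an inclusion between regular languages, so it is decidable.

A UCQ(<,suc)-sentence defines a finite union of languages $\Gamma^*u_1\Gamma^*\cdots u_k\Gamma^*$. To see this, order its variables, group them into successor blocks, and choose their letters. Conversely, suppose $K$ is a finite union of languages $u_0\Gamma^*\cdots\Gamma^*u_k$. For each of them, write a conjunctive formula asking for disjoint factors, in order, that contain $u_0,\dots,u_k$ letter by letter. By monotonicity, the union of these formulas defines $K$.

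Thus (F2) decides this case and the two FO cases. A definition can be found by enumerating sentences and testing equivalence of automata. ∎

An individual can have unboundedly many neighbours, each with its own history. These histories cannot all be stored in a fixed alphabet. We now show that, apart from boundedly many neighbours, only the existential facts they generate inside the window matter.

For an $m$-tuple $\bar b$ of individuals of $\mathcal D$, possibly with repetitions, let $\mathrm{plain}(\bar b)$ be the following word on $W$. It has $A(i)$ at $n$ iff $A(b_i,n)\in\mathcal D$, it has $P(i,j)$ at $n$ iff $P(b_i,b_j,n)\in\mathcal D$, and it has no leaf symbols. A word obtained from it by adding leaf symbols is:

* *sound for $\bar b$* if it has $\exists R(i)$ at $n$ only when $\mathcal O,\mathcal D\models(\exists R)(b_i,n)$;
* *complete for $\bar b$* if it has $\exists R(i)$ at $n\in W$ whenever $(R,n)\in\rho(\mathcal D_{b_ib})$ for some individual $b$.

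The least complete word is sound. If $w$ is sound, every model of $\mathcal O$ and $\mathcal D$ becomes a model of $\mathcal D_w$: interpret $i$ as $b_i$, and the leaves as suitable witnesses. Writing $b_{\bar\imath}$ for the subtuple selected by $\bar\imath$, we obtain

$$w\text{ sound for }\bar b\ \text{ and }\ \mathcal O,\mathcal D_w\models q(\bar\imath,\bar n)\quad\Longrightarrow\quad\mathcal O,\mathcal D\models q(b_{\bar\imath},\bar n).\tag{S}$$

**Lemma 10.** From $\mathcal O$, $\Sigma$ and $k$ one can compute $m$ with the following property. Let $q$ be a disjunction of existentially quantified conjunctions of atoms, each with at most $k$ object variables, counting all free ones. Suppose $\mathcal O,\mathcal D\models q(\bar a,\bar n)$, with $\bar n$ in $\mathbb Z$. Then there are an $m$-tuple $\bar b$ and centres $\bar\imath$ with $b_{\bar\imath}=\bar a$ such that $\mathcal O,\mathcal D_w\models q(\bar\imath,\bar n)$ for every $w$ complete for $\bar b$.

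*Proof.* For a role trace $X$ supported in $W$, call the restriction of $\rho(X)$ to $\mathbb Z\setminus W$ the *tail* of $X$. We first bound the number of tails independently of $W$.

Regard $X$ as a word. For each $R$, including $\bot$, (F1) gives a deterministic automaton that reads such a word with a marked position $n$ and checks whether $(R,n)\in\rho(X)$. Membership at a point outside $W$ is tested by adding empty letters and a marked letter at one end. So two words on $W$ that induce the same state transformations in all these automata have the same tail. Let $c\ge1$ be the number of tuples of transformations, and put

$$m=(k+1)(c+1).$$

Suppose first that $\bot$ occurs in some $\rho(\mathcal D_{ab})$. Let $\bar b$ list $\bar a,a,b$, which is possible since $m\ge k+2$. Every resulting $\mathcal D_w$ is inconsistent, and we are done.

Otherwise choose a nonempty set $U$ of at most $k+1$ individuals containing $\bar a$, as follows. If $\mathcal D$ is consistent, include the roots of the elements in a match of $q$ in $\mathcal C$. If it is inconsistent, include the root of an element whose trace contains $\bot$.

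For each $a\in U$, choose at most $c$ individuals $b$ representing all the tails of the traces $\mathcal D_{ab}$. Let $\bar b$ list $U$ and these representatives. For each $a\in U$, fix an index $i(a)$ with $b_{i(a)}=a$, and put $\bar\imath=i(\bar a)$.

Let $w$ be complete for $\bar b$, and let $\mathcal C_w$ be the canonical structure of $\mathcal D_w$. The trace of $i(a)$ in $\mathcal C_w$ contains $\mathcal D_a$. It also contains $\exists\rho(\mathcal D_{ab})$ for every individual $b$ of $\mathcal D$: inside $W$ because of the leaf symbols, and outside $W$ because of the representatives. Since this trace is $\gamma$-closed, it contains $\mathrm{tr}(a)$. For $a,a'\in U$, the trace of $(i(a),i(a'))$ equals $\mathrm{tr}(a,a')$.

Map $a\in U$ to $i(a)$, and map children to children with the same label. This sends the part of $\mathcal C$ rooted in $U$ into $\mathcal C_w$, and traces can only grow. So the match, or the occurrence of $\bot$, reappears in $\mathcal C_w$. Lemma 6 finishes the proof. ∎

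## 6. Proofs of Theorems 1–3

### Theorem 1

Let $\mathcal L$ be one of the UCQ languages. Put $q$ in the form required by Lemma 10, and take $m$ from that lemma.

*First check.* Decide whether all the languages $K(q,m,\bar\imath)$ are $\mathcal L$-definable. If not, $q$ is not rewritable, by Lemma 8. Otherwise compute definitions, and let $\ell$ bound the number of atoms in their disjuncts.

We claim that every answer is then entailed by the restriction of $\mathcal D$ to at most $m+\ell$ individuals. Suppose $\mathcal O,\mathcal D\models q(\bar a,\bar n)$ with $\bar n$ in $W$. Take $\bar b$ and $\bar\imath$ from Lemma 10. Let $w$ be the least complete word, marked exactly at $\bar n$.

The word $w$ satisfies one disjunct of the definition, and this match uses at most $\ell$ occurrences of leaf symbols. Delete the other occurrences. The resulting word $w'$ is still in $K(q,m,\bar\imath)$. For each remaining occurrence of $\exists R(i)$ at a position $n$, choose $b$ with $(R,n)\in\rho(\mathcal D_{b_ib})$. Let $\mathcal D'$ be the restriction of $\mathcal D$ to $\bar b$ and these individuals. Then $w'$ is sound for $\bar b$ in $\mathcal D'$. By (S), $\mathcal O,\mathcal D'\models q(\bar a,\bar n)$, as claimed.

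*Second check.* Decide whether all the languages $K(q,m+\ell,\bar\imath)$ are $\mathcal L$-definable. Again this is necessary, by Lemma 8. If they are, consider the formula

$$\bigvee_{\bar\imath}\exists y_1\dots y_{m+\ell}\,\Big(\bar x=y_{\bar\imath}\ \wedge\ \mathrm{plain}(\bar y)\text{ marked at }\bar t\text{ lies in }K(q,m+\ell,\bar\imath)\Big).$$

It is expressible in $\mathcal L$. In the definition of each language, replace the symbols $A(i)$ and $P(i,j)$ by data atoms, the leaf symbols by false, and $\#_j(s)$ by $s=t_j$.

The formula returns only entailed answers, by (S). It returns all of them: if $\bar y$ lists the individuals of $\mathcal D'$, then $\mathcal D'$ embeds in $\mathcal D_{\mathrm{plain}(\bar y)}$. This proves (b).

For (a), a UCQ(<)-rewriting is also a $\mathbb Z$-rewriting, by the proof of Lemma 5. It is preserved by strictly increasing maps of time, so $q$ is stretchable. Conversely, if $q$ is stretchable, every language $K(q,m',\bar\imath)$ is closed under inserting empty letters. By Lemma 9, both checks succeed. ∎

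### Decidability in Theorem 2

Let $\Sigma$ be the signature of $\mathcal O$, and take $m$ from Lemma 10 with $k=2$. Call the finitely many languages $K(\alpha,m,\bar\imath)$, for tests $\alpha$, the *test languages*. We show that the tests are $\mathcal L$-rewritable iff the test languages are $\mathcal L$-definable. Lemma 9 then gives decidability. Necessity is Lemma 8.

For sufficiency, let $\Theta_{\alpha,\bar\imath}[w,t]$ say that $w$, marked at $t$, lies in $K(\alpha,m,\bar\imath)$. For $\alpha=\bot$, omit $t$. Put

$$\psi_R(x,y,t)=\Theta_{R,(1,2)}[\mathrm{plain}(x,y,\dots,y),t].$$

By Lemma 6 and (S), for $n\in W$,

$$(R,n)\in\rho(\mathcal D_{ab})\ \Longrightarrow\ \psi_R(a,b,n)\ \Longrightarrow\ \mathcal O,\mathcal D\models R(a,b,n).$$

Obtain $w(\bar y)$ from $\mathrm{plain}(\bar y)$ by adding $\exists R(i)$ at $s$ exactly when $\exists z\,\psi_R(y_i,z,s)$. This word is both sound and complete. So Lemma 10 and (S) give

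$$\mathcal O,\mathcal D\models\alpha(\bar a,n)\iff\bigvee_{\bar\imath}\exists\bar y\,\big(\bar a=y_{\bar\imath}\wedge\Theta_{\alpha,\bar\imath}[w(\bar y),n]\big).\tag{†}$$

If the test languages are $\mathcal L$-definable, substituting their definitions turns (†) into an $\mathcal L$-rewriting of $\alpha$. This also makes all the rewritings in Theorem 2 computable. ∎

### Theorem 3

The equivalence (†) holds for every ontology. It also holds for $n\notin W$, if $w(\bar y)$ is padded with empty letters as far as $n$, because Lemma 10 and (S) allow arbitrary integers.

Choose $p\ge1$ such that a block of $p$ empty letters acts idempotently in deterministic automata for all the test languages. By (†), for $j>p$,

$$\alpha(\bar a,\max W+j)\text{ is entailed}\iff\alpha(\bar a,\max W+j+p)\text{ is entailed}.$$

The symmetric statement holds to the left of $W$.

Expand $[\mathcal D]$ to a finite structure $\mathfrak A$ by adding:

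* a predicate for $W$;
* the entailed tests inside $W$;
* for $1\le j\le 2p$, the relations "$\alpha(\bar x,\max W+j)$ is entailed" and "$\alpha(\bar x,\min W-j)$ is entailed".

By the periodicity just shown, the tests on all of $\mathbb Z$ are FO(<,≡)-definable in $\mathfrak A^{\mathbb Z}$. So are the offset relations, by (F1) and the proof of Lemma 8. By Lemmas 7 and 5(a), the answers to any positive query are FO(<,≡)-definable in $\mathfrak A$. Inconsistency and names outside $\mathcal O$ are handled as in Section 4.

By (†), the added relations are definable in $[\mathcal D]$ using first-order operations and membership of definable words in the test languages. The run of an automaton along $W$ is a relational primitive recursion, and so is counting modulo a constant. This gives an FO(RPR)-rewriting.

It also gives polynomial-size constant-depth circuits with oracle gates for the test languages. By (F3), all positive queries are in NC¹. They are in ACC⁰ if all test languages have solvable syntactic monoids.

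Conversely, each test language reduces in constant depth to its test: build $[\mathcal D_w]$ and take a disjunction over the marked positions. The test $\bot$ reduces to the CQ $\exists x\exists t\,F(x,t)$ with $F$ fresh.

If all test languages are in AC⁰, then (i) holds, by (F2) and the preceding subsection. If one has a non-solvable syntactic monoid, then (iii) holds. Otherwise (ii) holds. These conditions are decidable. ∎

## 7. Proof of Theorem 4

### (a) Next-acyclic ontologies

We compose rewritings along strongly connected components, as Baget et al. [7] do for existential rules.

First replace $\bot$ by a fresh concept name or role name, as appropriate. Add disjuncts to the query saying that one of these names holds somewhere. Next, working from the inside out, replace each occurrence of a term $\bigcirc C$ by a fresh name $N$, and add the inclusions $C\sqsubseteq N'$ and $\bigcirc N'\sqsubseteq N$, with $N'$ fresh. Answers on ABoxes without the fresh names are unchanged. So it suffices to rewrite the new query and then replace the fresh names by false.

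By next-acyclicity, no edge $N'\to N$ lies on a cycle. Group the inclusions by the strongly connected component of the name on their right. Order the groups topologically as $\mathcal O_1,\dots,\mathcal O_r$. Then no name on the right in $\mathcal O_j$ occurs on the left in an earlier group.

Each group is of one of two kinds. In both cases, every existential query has a $\mathbb Z$-rewriting in UCQ(<,suc) under that group.

* The group is a single inclusion $\bigcirc N'\sqsubseteq N$. Replace each $N$-atom by its disjunction with the $N'$-atom at the appropriate adjacent time.
* The group uses only $\sqcap,\sqcup,\Diamond$. Its CQs are stretchable, so Theorems 1 and 2 and Lemma 5 apply.

Let $q'$ be such a $\mathbb Z$-rewriting of $q$ under $\mathcal O_r$, and let $\mathcal O'=\mathcal O_1\cup\dots\cup\mathcal O_{r-1}$. We claim that

$$\mathcal O'\cup\mathcal O_r,\mathcal D\models q\iff\mathcal O',\mathcal D\models q'.$$

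For "⇐", a match of $q'$ in a model uses finitely many facts. They form an ABox that entails $q$ under $\mathcal O_r$.

For "⇒", let $\mathcal I$ be a model of $\mathcal O'$ and $\mathcal D$. Extend it by the ordinary chase with $\mathcal O_r$: repeatedly add the right side of a violated inclusion, with a fresh witness where needed. This adds facts only over names on the right in $\mathcal O_r$. So the result still satisfies $\mathcal O'$, and hence satisfies $q$. All the operators are existential, so the match of $q$ is derived from finitely many facts of $\mathcal I$. These facts entail $q$ under $\mathcal O_r$. Therefore $\mathcal I\models q'$.

Induction on $r$ and Lemma 5 finish the proof. ∎

For the remaining parts we need one more observation.

**Lemma 11.** If the tests other than the $E_R$ are FO(<,≡)-rewritable, then $\mathcal O$ is FO(<,≡)-rewritable.

*Proof.* Every anonymous element lies in the subtree of a child of an individual. If that child has label $(S,s)$, the same subtree occurs in the canonical structure of $\{S(a,b,s)\}$. So, for consistent $\mathcal D$, the query $E_R(t)$ is entailed iff there are $S$, $x$ and $s$ with

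$$\mathcal O,\mathcal D\models(\exists S)(x,s)\qquad\text{and}\qquad\mathcal O,\{S(a,b,s)\}\models E_R(t).$$

The second condition is an MSO-definable relation between $s$ and $t$, by the proof of Lemma 8. It is FO(<,≡)-definable by (F1). Adding the disjunct $\mathit{Inc}$ gives a $\mathbb Z$-rewriting of $E_R$. Apply Lemma 5 and Theorem 2. ∎

### (b) Quasi-core ontologies

The one-dimensional core case is due to [2]. Ignore the inclusions with right side $\bot$ for the moment; they do not affect the other symbols in any trace. We show that $\rho$ and $\gamma$ are FO(<,≡)-definable over $\mathbb Z$. The argument is the same for both.

Let $\lambda$ be closure under the inclusions whose left side is not a ray term, together with $(*)$ in the concept case. Each of these rules has a single premise, so
$$\lambda(X)=\bigcup_{x\in X}\lambda(\{x\}).$$
For fixed symbols $H,H'$, the relation $(H',n')\in\lambda(\{(H,n)\})$ is MSO-definable. By (F1), $\lambda$ is therefore FO(<,≡)-definable.

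Let $C_i\sqsubseteq H_i$ be the remaining inclusions. On any trace, a term $\Diamond C$ or $\Box C$ holds on $\emptyset$, on $\mathbb Z$ or on a half-line. So the extension of $C_i$ always belongs to a family $\mathcal J_i$ of sets described by finitely many FO(<)-formulas with time parameters. For $J_i\in\mathcal J_i$, put

$$X_{\bar J}=\lambda\Big(X\cup\bigcup_i\{H_i\}\times J_i\Big).$$

Let $\hat X$ be the full closure of $X$, and take $J_i$ to be the extension of $C_i$ in $\hat X$. Then $X_{\bar J}\subseteq\hat X$. By monotonicity, the extension of $C_i$ in $X_{\bar J}$ is contained in $J_i$. So $X_{\bar J}$ is closed under all the rules, and it equals $\hat X$.

Consequently, $\hat X$ is the intersection of those $X_{\bar J}$ that are closed. This is an FO(<,≡)-definition, since it quantifies only over the time parameters of $\bar J$.

It follows that $\mathrm{tr}(a,b)$ and $\mathrm{tr}(a)$, apart from $\bot$, are FO(<,≡)-definable in $\mathcal D^{\mathbb Z}$. By Lemma 6 and the subtree observation in Lemma 11, $\mathcal D$ is inconsistent iff one of the following holds:

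* the left side of a $\bot$-inclusion is true somewhere on one of these traces;
* some $\mathrm{tr}(a)$ contains a pair $(\exists R,n)$ for which $\{R(a,b,0)\}$ is inconsistent.

Both conditions are definable, as the second refers to a fixed set of roles. Lemmas 5 and 11 complete the proof. ∎

### (c) Prior–Horn ontologies

By [3, Theorems A and B], basic concepts and positive instance queries are FO(<)-rewritable under these ontologies. Let $M$ be a fresh concept name. To rewrite $\bot$, take a rewriting of $M(x,t)$, replace $M$ by false, and close it existentially. For role tests, Lemma 6 gives

$$\mathcal O,\mathcal D\models R(a,b,n)\iff\mathcal O,\mathcal D\cup\{M(b,n)\}\models(\exists R.M)(a,n).$$

So replacing $M(z,s)$ by $z=y\wedge s=t$ in a rewriting of $(\exists R.M)(x,t)$ rewrites $R(x,y,t)$. Lemma 11 now gives the upper bound.

For the lower bound, take the single axiom

$$\Diamond_P\Diamond_P\,\exists R^-\ \sqcap\ \Box_P\Box_P\Box_P\Diamond_F\,\exists R^-\ \sqsubseteq\ \exists R .$$

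Suppose $\exists R^-$ holds of an element exactly at time $n$. The first conjunct then holds exactly at times $\ge n+2$. The term $\Diamond_F\exists R^-$ holds exactly at times $\le n-1$, and each $\Box_P$ raises this bound by one. So the left side holds exactly at $n+2$.

Thus an element labelled $(R,n)$ has trace $\{(\exists R^-,n),(\exists R,n+2)\}$. An element labelled $(R^-,n)$ has trace $\{(\exists R,n)\}$. The canonical model of $\{R(a,b,0)\}$ therefore has $R$-edges exactly at times $0,2,4,\dots$.

An FO(<)-rewriting of $\exists x\exists y\,R(x,y,t)$ would define the even positions in every window $[0,N]$. This is impossible in FO(<) [9]. ∎

## 8. What remains open

I make no claim about the optimal size of the rewritings or the optimal complexity of the decision procedures. For the two FO languages, rewritability is decided here for whole ontologies only. Whether it is decidable for an individual CQ is left open.
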